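\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\begin{document}

\title{Volterra transmutations and complete families of solutions for Schr\"{o}dinger operators with arbitrary potentials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmutation for the operator $L=\Delta-q(x)$ is a continuous and continuously invertible operator $T$ such that $LT=T\Delta$, with no boundary conditions imposed. In one variable it is a classical Volterra operator. We prove that in every dimension $n\geq2$ and for every locally bounded complex-valued $q$ there is a transmutation $T=I+K$, where $K$ is compact in $L^2$ on each ball centred at the origin and has its kernel supported in $|y|\leq|x|$. No symmetry, separability, analyticity, smallness or decay of $q$ is assumed. In particular, every Schr\"{o}dinger operator with a smooth potential is conjugate to the Laplacian on $C^\infty(\R^n)$. This yields a multidimensional $L$-basis, an expansion theorem with the exact radius of convergence, and a family of solutions complete in every bounded domain with connected complement. We also prove that balls are the only bounded convex domains on which all smooth potentials admit a transmutation.
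\end{abstract}

\section{Introduction}

Much of the theory of the operator $\frac{d^2}{dx^2}-q(x)$ rests on the fact that it is conjugate to $\frac{d^2}{dx^2}$ by means of a Volterra operator
\begin{equation}
Tu(x)=u(x)+\int_{-x}^{x}K(x,t)u(t)\,dt, \label{T1}
\end{equation}
see \cite{Levitan}, \cite{Marchenko}, \cite{Sitnik}. The operator (\ref{T1}) exists for any continuous complex-valued $q$, involves no boundary conditions, and serves all values of the spectral parameter at once. Campos, Kravchenko and Torba \cite{CKT} showed that, suitably normalized, it sends the powers $x^k$ to an $L$-basis in the sense of \cite{Fage}. Composing two such operators, they transmuted harmonic polynomials into a complete family of solutions of the planar Schr\"{o}dinger equation. Their transmutation requires a potential of the form $q_1(x_1)+q_2(x_2)$ and a symmetric domain. One would like to know whether an analogue of (\ref{T1}) exists for a general potential in several variables, and whether the symmetry of the domain is really needed.

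The multidimensional constructions known to us keep only some of the properties of (\ref{T1}). The integral operators of Bergman and Vekua (see \cite{BG}) act on the solutions of a single equation with analytic coefficients. For radial potentials the Bergman--Gilbert operator intertwines $|x|^2(\Delta-q)$ with $|x|^2\Delta$ and produces complete systems \cite{KVB1}, \cite{VB}. For decaying potentials, scattering theory provides the wave operators \cite{Kato} and Faddeev's operators \cite{Faddeev}, whose kernels are supported in a half-space $(y-x)\cdot\gamma\geq0$. Related constructions based on fundamental solutions of $\Delta_x-\Delta_y$ are due to Melin (see \cite{BM}). These operators use the values of $u$ on an unbounded set, so they do not act on functions given in a bounded domain. Closest in spirit to (\ref{T1}) are Newton's regular solution \cite{Newton}, which is entire in the wave number and depends on a factorization of the scattering matrix, and the triangular operators of Belishev's boundary control method \cite{Belishev}, which act on boundary controls.

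In this work we answer both questions. For every $n\geq2$ and every complex-valued $q\in L^\infty_{\rm loc}(\R^n)$ we obtain an invertible operator
\begin{equation}
Tu(x)=u(x)+\int_{|y|\leq|x|}K(x,y)u(y)\,dy,\qquad (\Delta-q)T=T\Delta \label{Tn}
\end{equation}
(Theorems \ref{ThBall} and \ref{ThGlobal}). Here $K(x,y)$ is the distribution kernel of an operator which is compact in $L^2$ on each ball centred at the origin. In the opposite direction, on a bounded convex domain all smooth potentials depending only on $x_n$ admit a transmutation if and only if the domain is symmetric about a hyperplane $x_n=\mathrm{const}$ (Theorem \ref{ThSym}). Hence among such domains only balls serve all potentials.

The kernel in (\ref{Tn}) has to satisfy an ultrahyperbolic equation, so the Goursat problem which produces (\ref{T1}) is of no help. We follow instead the scheme of Friedrichs \cite{Friedrichs} and first solve the commutator equation $[\Delta,K]=F$. Its standard solution, an integral along the free Schr\"{o}dinger group (cf.\ \cite{Kato}), is not supported in $|y|\leq|x|$. The main new step is to insert a dilation parameter. The unwanted part of the kernel turns out to be bounded and holomorphic in a half-plane of this parameter, and Cauchy's theorem removes it. Fredholm theory and Tataru's unique continuation theorem \cite{Tataru} then take care of potentials of any size.

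Section 2 contains the definitions, elementary properties of Volterra operators and an example. In Section 3 we solve the commutator equation. In Section 4 we construct the transmutation in a ball and in the whole space. Section 5 is devoted to $L$-bases and complete families of solutions, and Section 6 to the role of the symmetry of the domain. Section 7 summarizes the results.

\section{Transmutation operators in several variables}

Throughout, $n\geq2$, $L=\Delta-q$, $B_r=\{|x|<r\}$, and $\chi_r$ is the operator of multiplication by the indicator of $B_r$, with $\chi_0=0$. The scalar product $\langle\cdot,\cdot\rangle$ in $L^2$ is linear in the first argument. Functions are restricted, or extended by zero, without change of notation. For a bounded open set $\Omega$ we put
\[
D(\Omega)=\{u\in L^2(\Omega):\Delta u\in L^2(\Omega)\}\subset H^2_{\rm loc}(\Omega)
\]
and equip this space with the graph norm. The following is Levitan's definition \cite{Levitan} in our setting.

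\begin{definition}
Let $q\in L^\infty(\Omega)$. A bounded invertible operator $T$ on $L^2(\Omega)$ is a transmutation for $q$ on $\Omega$ if it maps $D(\Omega)$ onto itself and $LTu=T\Delta u$ for all $u\in D(\Omega)$.
\end{definition}

\begin{definition}
A bounded operator $F$ on $L^2(B_R)$ is triangular if $\chi_rF=\chi_rF\chi_r$ for $0<r<R$. A compact triangular operator is called a Volterra operator. These two classes are denoted by $\mathcal T_R$ and $\mathcal V_R$.
\end{definition}

Thus for a triangular $F$ the values of $Fu$ in $B_r$ depend only on the values of $u$ in $B_r$, and the kernel of $F$ is supported in $|y|\leq|x|$. The class $\mathcal T_R$ is a Banach algebra containing the multiplications by bounded functions, and $\mathcal V_R$ is a closed two-sided ideal in it. For $r<R$ the restriction $F\mapsto\chi_rF$ is a homomorphism of $\mathcal T_R$ into $\mathcal T_r$, and extension by zero embeds $\mathcal V_r$ in $\mathcal V_R$.

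For bounded operators $K,F$ on $L^2(B_R)$ we write $[\Delta,K]=F$ if
\begin{equation}
\langle Ku,\Delta v\rangle-\langle K\Delta u,v\rangle=\langle Fu,v\rangle,\qquad u,v\in C_0^\infty(B_R). \label{comm}
\end{equation}
This relation is preserved by norm limits and, for triangular operators, by restriction to smaller balls. The facts about triangular operators in the next two lemmas are standard in the theory of nest algebras (see \cite{Davidson}). We include the short proofs.

\begin{lemma}\label{LemBasic}
{\rm(a)} For $K,F\in\mathcal T_R$, the relation $[\Delta,K]=F$ holds if and only if $K$ maps $D(B_R)$ into itself and $\Delta Ku=K\Delta u+Fu$ for all $u\in D(B_R)$.

{\rm(b)} Let $K\in\mathcal V_R$, $0=\rho_0<\dots<\rho_m=R$ and $E_j=\chi_{\rho_j}-\chi_{\rho_{j-1}}$. Then
\begin{equation}
K=\sum_jE_jKE_j+\sum_jE_jK\chi_{\rho_{j-1}}, \label{blocks}
\end{equation}
and the norm of the first sum tends to zero with the mesh of the partition.

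{\rm(c)} Let $q\in L^\infty(B_R)$, $K\in\mathcal V_R$ and $[\Delta,K]=q(I+K)$. Then $T=I+K$ is a transmutation for $q$ on $B_R$, and $T^{-1}-I\in\mathcal V_R$.
\end{lemma}

\begin{proof}
(a) By continuity, (\ref{comm}) extends to $u\in H^2$ with compact support in $B_R$. If $\supp v\subset B_r$ with $r<R$, both sides depend only on the values of $u$ in $B_r$. Hence (\ref{comm}) holds for all $u\in D(B_R)$. The converse is obvious.

(b) The identity follows from triangularity. The norm of the first sum is at most $\max_j\|E_jK\|$. This tends to zero for $K$ of rank one, by absolute continuity of the integral, and therefore for every compact $K$.

(c) Write (\ref{blocks}) as $K=K'+K''$. Given $z\in\C$, choose the partition so that $\|zK'\|<1$. The operator $(I+zK')^{-1}K''$ is strictly block triangular, hence nilpotent, so $I+zK$ is invertible. Thus $\|K^m\|^{1/m}\to0$ and $T^{-1}=\sum_{m\geq0}(-K)^m$. By (a),
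\[
[\Delta,K^m]=\sum_{j=0}^{m-1}K^jqTK^{m-1-j},
\]
and the norms of these operators are summable in $m$. Therefore $[\Delta,T^{-1}]\in\mathcal T_R$. By (a), both $T$ and $T^{-1}$ preserve $D(B_R)$, and $\Delta Tu=T\Delta u+qTu$.
\end{proof}

For $s\in\C$ let $M_s$ denote multiplication by $e^{is|x|^2}$ in $L^2(B_1)$.

\begin{lemma}\label{LemHalf}
{\rm(a)} If $F\in\mathcal T_1$ and $\im s\geq0$, then $\|M_sFM_{-s}\|\leq\|F\|$.

{\rm(b)} If $F$ is any bounded operator on $L^2(B_1)$, $0<r<1$ and $\im s\leq0$, then $\|\chi_rM_sFM_{-s}(I-\chi_r)\|\leq\|F\|$.
\end{lemma}

\begin{proof}
(a) Take the partition with $\rho_j^2=j/m$. The block $E_jM_sFM_{-s}E_k$ vanishes for $k>j$ and has norm at most $e^{\im s/m}\|F\|$ for $k\leq j$. So the entire function $e^{is/m}M_sFM_{-s}$ is bounded in the upper half-plane. On the real axis its norm is $\|F\|$. Apply the Phragm\'{e}n--Lindel\"{o}f principle and let $m\to\infty$.

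(b) We have $\|\chi_rM_s\|\leq e^{-r^2\im s}$ and $\|M_{-s}(I-\chi_r)\|\leq e^{r^2\im s}$.
\end{proof}

\begin{example}
Let $q=c$ be constant, and consider
\[
K_0u(x)=\frac1{2|S^{n-1}|}\int_{|y|<|x|}\frac{|x|^2-|y|^2}{|x-y|^n}\,u(y)\,dy .
\]
The kernel is $O(|x-y|^{1-n})$, so $K_0\in\mathcal V_R$. If $Y$ is a spherical harmonic of degree $l$, the Poisson formula gives
\[
K_0[a(r)Y]=\frac12\,Y\int_0^rs\,(s/r)^{l+n-2}a(s)\,ds .
\]
For $u=r^{2k+l}Y$ we find $\Delta K_0u=(k+1)u$ and $K_0\Delta u=ku$. These functions span the polynomials, so $[\Delta,K_0]=I$. Hence $T=e^{cK_0}$ satisfies $[\Delta,T]=cT$ and is a transmutation. Summing the iterated kernels we get
\[
Tu(x)=u(x)+\frac1{|S^{n-1}|}\int_{|y|<|x|}\frac{\sqrt{c(|x|^2-|y|^2)}\;I_1\bigl(\sqrt{c(|x|^2-|y|^2)}\bigr)}{|x-y|^n}\,u(y)\,dy ,
\]
where $I_1$ is the modified Bessel function. On each spherical harmonic this is an operator of the Vekua--Erd\'{e}lyi--Lowndes type (see \cite{Sitnik}). For $n=1$ the formula becomes the kernel computed in \cite[Section 2]{CKT}.
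\end{example}

\section{Volterra solutions of the commutator equation}

\begin{theorem}\label{ThGamma}
For every $R>0$ there is a compact linear map $\Gamma=\Gamma_R:\mathcal T_R\to\mathcal V_R$, of norm at most $C_nR^2$, such that $[\Delta,\Gamma F]=F$ for all $F\in\mathcal T_R$.
\end{theorem}

\begin{proof}
By scaling we may take $R=1$. For real $t\neq0$ define an operator on $L^2(B_1)$ by
\[
\Phi_tu(x)=(4\pi|t|)^{-n/2}\int_{B_1}e^{-ix\cdot y/(2t)}u(y)\,dy .
\]
Plancherel's theorem and the Hilbert--Schmidt bound give $\|\Phi_t\|^2\leq\min(1,C|t|^{-n})$. For $\lambda\in\C\setminus\{0\}$ and $F\in\mathcal T_1$ put
\begin{equation}
G_t(\lambda)F=M_{1/(4t\lambda)}\,\Phi_t\,\bigl(M_{\lambda/(4t)}FM_{-\lambda/(4t)}\bigr)\,\Phi_t^*\,M_{-1/(4t\lambda)} . \label{G}
\end{equation}
Let $\kappa(\lambda)=\frac1{\lambda-1}-\frac1{\lambda-2}$, which is $O(|\lambda|^{-2})$ at infinity, and set
\begin{equation}
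\begin{gathered}
V_t=\mathrm{p.v.}\int_{\R}G_t(\lambda)\kappa(\lambda)\,d\lambda-\pi i\,(\sgn t)\bigl(G_t(1)-G_t(2)\bigr),\\
\Gamma^0=\frac1{2\pi}\int_{\R}V_t\,dt .
\end{gathered}\label{V}
\end{equation}

\emph{Step 1. Convergence and compactness.} Approximating the compact operator $\Phi_t$ by operators of finite rank, we see that $G_t(\lambda)$ is a compact linear map from $\mathcal T_1$ into the space of compact operators. It is norm continuous in $(t,\lambda)$. For real $\lambda$ its norm is at most $\|\Phi_t\|^2$. Since $\|M_s-M_{s'}\|\leq\min(2,|s-s'|)$ for real $s,s'$, we also have
\[
\|G_t(\lambda)-G_t(\lambda')\|\leq C\|\Phi_t\|^2|t|^{-1/2}|\lambda-\lambda'|^{1/2},\qquad\lambda,\lambda'\in[\tfrac12,3].
\]
Therefore the principal value at $\lambda=1,2$ exists in norm and is continuous in $t\ne0$. Moreover, $V_t$ and the symmetrically truncated integrals are bounded by $C\|\Phi_t\|^2(1+|t|^{-1/2})$. This function is integrable on $\R$ because $n\geq2$. Hence $\Gamma^0$ is a compact linear map whose values are compact operators.

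\emph{Step 2. Triangularity.} Fix $t\ne0$, $0<r<1$ and $F\in\mathcal T_1$. The function
\[
b(\lambda)=\chi_r\bigl(G_t(\lambda)F\bigr)(I-\chi_r)
\]
is holomorphic in $\C\setminus\{0\}$. If $t\im\lambda\geq0$, then $\im\frac\lambda{4t}\geq0$ and $\im\frac1{4t\lambda}\leq0$. Apply Lemma \ref{LemHalf}(a) to the inner conjugation in (\ref{G}) and Lemma \ref{LemHalf}(b) to the outer one. This gives $\|b(\lambda)\|\leq\|F\|$ for all $\lambda\neq0$ with $t\im\lambda\geq0$.

Close the contour of integration in this half-plane, going around $0$, $1$ and $2$ along small semicircles. The contributions of the large semicircle and of the semicircle at $0$ tend to zero, and Cauchy's theorem yields
\[
\mathrm{p.v.}\int_{\R}b(\lambda)\kappa(\lambda)\,d\lambda=\pi i\,(\sgn t)\bigl(b(1)-b(2)\bigr).
\]
In other words, $\chi_r(V_tF)(I-\chi_r)=0$. Thus $\Gamma^0F\in\mathcal V_1$.

\emph{Step 3. The commutator.} Let $\lambda\neq0$ be real. Let $U_\lambda u(x)=|\lambda|^{-n/2}u(x/\lambda)$ be the unitary dilation of $L^2(\R^n)$, and let $F_\lambda=U_\lambda F\chi_1U_\lambda^{-1}$. The operator $M_{1/(4t\lambda)}\Phi_tM_{\lambda/(4t)}$ has the kernel
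\[
(4\pi|t|)^{-n/2}\exp\frac{i|x-\lambda y|^2}{4t\lambda}.
\]
Up to a constant of modulus one it therefore equals $\chi_1e^{it\lambda\Delta}U_\lambda\chi_1$, and
\[
G_t(\lambda)F=\chi_1e^{it\lambda\Delta}F_\lambda e^{-it\lambda\Delta}\chi_1 .
\]
Fix $u,v\in C_0^\infty(B_1)$ and denote the left-hand side of (\ref{comm}) by $\mathcal C(K)$. The function
\[
f(t)=\langle F_\lambda e^{-it\lambda\Delta}u,e^{-it\lambda\Delta}v\rangle
\]
is smooth on $\R$. It satisfies $f(0)=\langle F_\lambda u,v\rangle$ and $f'(t)=i\lambda\,\mathcal C(G_t(\lambda)F)$, and $f(t)=O(|t|^{-n})$ at infinity. Consequently
\[
\int_{\R}\mathcal C(G_t(\lambda)F)\,dt=0,\qquad
\int_{\R}(\sgn t)\,\mathcal C(G_t(\lambda)F)\,dt=\frac{2i}\lambda\langle F_\lambda u,v\rangle .
\]
By the first identity and Fubini's theorem, the truncated integrals over $\lambda$ in (\ref{V}) contribute nothing to $\mathcal C(\Gamma^0F)$. By the bound of Step 1, neither does their limit. The second identity then gives
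\[
[\Delta,\Gamma^0F]=F-\tfrac12SF,\qquad SF:=\chi_1F_2\chi_1 .
\]
Since $U_2\chi_rU_2^{-1}=\chi_{2r}$, the map $S$ sends $\mathcal T_1$ into itself, and $\|S\|\leq1$. The map $\Gamma=\Gamma^0(I-\frac12S)^{-1}$ has all the required properties.
\end{proof}

\begin{remark}\label{RemRec}
By Lemma \ref{LemBasic}(c), any solution $T\in\mathcal T_R$ of the equation $T=I+\Gamma(qT)$ is a transmutation. If $C_nR^2\|q\|_\infty<1$, the solution is a sum of recursive integrals,
\[
T=\sum_{m=0}^\infty T^{(m)},\qquad T^{(0)}=I,\quad T^{(m+1)}=\Gamma(qT^{(m)}).
\]
Since $\Gamma$ is compact, for any $q$ the equation with the potential $zq$ is uniquely solvable when $z$ lies outside a discrete subset of $\C$. In the next section we show that a transmutation exists without exceptions.
\end{remark}

\section{Transmutations in a ball and in the whole space}

We need the following special case of Tataru's theorem. An exposition can be found in \cite{LL}.

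\begin{theorem}[\cite{Tataru}]\label{ThTataru}
Let $q\in L^\infty(\R^n)$ be complex-valued, let $U\subset\R^n_x\times\R_t$ be open, and let $w\in H^2_{\rm loc}(U)$ satisfy $w_{tt}=\Delta w-q(x)w$. Let $\psi\in C^\infty(U)$ be real-valued, with $|\nabla_x\psi|\neq|\partial_t\psi|$ at a point $P\in U$. If $w=0$ on the set $\{\psi>\psi(P)\}$, then $w=0$ in a neighborhood of $P$.
\end{theorem}

Let $\mathcal D_R$ consist of those $K\in\mathcal V_R$ for which $[\Delta,K]\in\mathcal V_R$. It is a Banach space with the norm $\|K\|+\|[\Delta,K]\|$. For $q\in L^\infty(B_R)$ consider the bounded map
\[
\mathcal L_R:\mathcal D_R\to\mathcal V_R,\qquad\mathcal L_RK=[\Delta,K]-qK .
\]

\begin{lemma}\label{LemDense}
Let $0\leq r<R$. Every $F\in\mathcal V_R$ with $\chi_rF=0$ is a norm limit of operators $\mathcal L_RK$ with $K\in\mathcal D_R$ and $\chi_rK=0$.
\end{lemma}

\begin{proof}
Let $\ell$ be a bounded linear functional on the compact operators in $L^2(B_R)$ which annihilates all these $\mathcal L_RK$. By the Hahn--Banach theorem it suffices to show that $\ell(F)=0$. Denote by $u\otimes v$ the operator on $L^2(B_R)$ with kernel $u(x)v(y)$. There is a bounded operator $\Psi$ on $L^2(B_R)$ such that $\ell(u\otimes v)=\int u\,\Psi v\,dx$. We extend $q$ by zero to $\R^n$.

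Fix $\rho>0$ with $r\leq\rho<R$ and $v\in C_0^\infty(B_\rho)$. Let $v(t)=\cos(t\sqrt{-\Delta})v$ be the free wave in $\R^n$. It is smooth and compactly supported in $B_{\rho+|t|}$. Put $w(\cdot,t)=\Psi\chi_Rv(t)$. This is a smooth function of $t$ with values in $L^2(\R^n)$, and it vanishes for $|x|>R$.

Suppose that $\rho+|t|<R$, and let $u\in C_0^\infty(\R^n)$ be supported in $\{|x|>\rho+|t|\}$. Then $K=u\otimes v(t)$ belongs to $\mathcal D_R$, $\chi_rK=0$, and
\[
\mathcal L_RK=(Lu)\otimes v(t)-u\otimes\Delta v(t).
\]
The equality $\ell(\mathcal L_RK)=0$ reads $\int w\,Lu\,dx=\int w_{tt}\,u\,dx$. When $\rho+|t|\geq R$ the latter equality is trivial. Hence
\[
w_{tt}=\Delta w-qw\quad\text{in }U=\{|x|>\rho+|t|\}.
\]
In $U$ we have $(\partial_t^2+\Delta)w=2w_{tt}+qw\in L^2_{\rm loc}$, so $w\in H^2_{\rm loc}(U)$.

For $\varepsilon>0$ let $\psi=|x|-\sqrt{t^2+\varepsilon^2}$. Then $|\partial_t\psi|<1=|\nabla_x\psi|$ in $U$, and $\supp w\cap\{\psi\geq\rho\}$ is a compact subset of $U$. If it were nonempty, a point where $\psi$ attains its maximum on this set would contradict Theorem \ref{ThTataru}. Letting $\varepsilon\to0$ we get $w=0$ in $U$. By continuity in $t$, $\Psi v=0$ for $|x|>\rho$.

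Thus $\ell\bigl((I-\chi_\rho)A\chi_\rho\bigr)=0$ for all $A$ of rank one, and hence for all compact $A$. Apply (\ref{blocks}) to $F$, using partitions which contain the point $r$. The terms $E_jF\chi_{\rho_{j-1}}$ with $\rho_j\leq r$ are zero, and the others are annihilated by $\ell$. Lemma \ref{LemBasic}(b) gives $\ell(F)=0$.
\end{proof}

\begin{theorem}\label{ThBall}
Let $q\in L^\infty(B_R)$ be complex-valued. Then $\mathcal L_R$ is surjective, and there is $K\in\mathcal V_R$ such that $T=I+K$ is a transmutation for $q$ on $B_R$. Moreover, $T^{-1}-I\in\mathcal V_R$.
\end{theorem}

\begin{proof}
For $F\in\mathcal V_R$ we have $\Gamma F\in\mathcal D_R$ and $\mathcal L_R\Gamma F=F-q\Gamma F$. So $\mathcal L_R\Gamma$ is a compact perturbation of the identity in $\mathcal V_R$, and its range is closed and of finite codimension. The range of $\mathcal L_R$ contains it and is therefore closed. It is dense by Lemma \ref{LemDense} with $r=0$. Hence $\mathcal L_R$ is surjective.

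Multiplication by $q$ belongs to $\mathcal T_R$, so $K_1=\Gamma(q)\in\mathcal V_R$. Choose $K_2\in\mathcal D_R$ with $\mathcal L_RK_2=qK_1$. Then $K=K_1+K_2$ satisfies $[\Delta,K]=q+qK_1+qK_2=q(I+K)$, and Lemma \ref{LemBasic}(c) applies.
\end{proof}

The operator $T$ is not unique, so the transmutations in different balls need not agree. To match them we use the classical scheme of Runge approximation followed by a Mittag-Leffler argument \cite{Malgrange}. Let $\mathcal N_R=\{K\in\mathcal V_R:[\Delta,K]=0\}$.

\begin{lemma}\label{LemRunge}
Let $0<r<R$ and $q\in L^\infty(B_R)$. In the operator norm,

{\rm(a)} $\chi_r\mathcal N_R$ is dense in $\mathcal N_r$;

{\rm(b)} $\chi_r\ker\mathcal L_R$ is dense in $\ker\mathcal L_r$.
\end{lemma}

\begin{proof}
(a) Let $\Pi_m$ be the orthogonal projection onto the functions containing only spherical harmonics of degree at most $m$. It is a weighted average of rotations, so it preserves $C_0^\infty(B_r)$ and commutes with $\Delta$ and with all $\chi_\rho$. Put
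\[
\mathcal N_r^m=\{K\in\mathcal N_r:K=\Pi_mK\Pi_m\}.
\]
If $K\in\mathcal N_r$, then $\Pi_mK\Pi_m\in\mathcal N_r^m$, and $\Pi_mK\Pi_m\to K$ in norm because $K$ is compact. It is thus enough to prove that $\chi_r\mathcal N_R^m=\mathcal N_r^m$.

Let $p_1,\dots,p_d$ be homogeneous harmonic polynomials, of degrees $l_j$, which form an orthonormal basis of the spherical harmonics of degree at most $m$. For $\mu\in\C$ the functions
\[
e_j(\mu)=p_j(x)\sum_{k=0}^\infty\frac{(\mu|x|^2/4)^k}{k!\,(l_j+n/2)_k},\qquad j=1,\dots,d,
\]
where $(a)_k$ is the Pochhammer symbol, form a basis of the solutions of $\Delta u=\mu u$ in the range of $\Pi_m$. They are mutually orthogonal in every $L^2(B_\rho)$. For $K\in\mathcal N_r^m$, Lemma \ref{LemBasic}(a) gives
\[
Ke_j(\mu)=\sum_ic_{ij}(\mu)e_i(\mu).
\]
The coefficients are entire, since $c_{ij}(\mu)=\langle Ke_j(\mu),e_i(\mu_0)\rangle/\langle e_i(\mu),e_i(\mu_0)\rangle$ near any $\mu_0$. They determine $K$, because the closed span of the $e_j(\mu)$ contains all $|x|^{2k}p_j$ and so equals the range of $\Pi_m$. By triangularity,
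\[
|c_{ij}(\mu)|\,\|e_i(\mu)\|_{L^2(B_\rho)}\leq\|K\|\,\|e_j(\mu)\|_{L^2(B_\rho)},\qquad\rho\leq r .
\]
For large $|\mu|$ take $\rho=|\mu|^{-1/2}$. In $B_\rho$ the series defining $e_j$ differs from $1$ by at most $e^{1/4}-1<\frac12$. Hence $|c_{ij}(\mu)|\leq C\rho^{l_j-l_i}\leq C|\mu|^{m/2}$, and the $c_{ij}$ are polynomials of degree at most $m/2$.

It follows that $\mathcal N_r^m$ is finite-dimensional. By dilation its dimension does not depend on $r$. The restriction $\mathcal N_R^m\to\mathcal N_r^m$ preserves the $c_{ij}$, so it is injective, and hence bijective.

(b) Let $K\in\ker\mathcal L_r$ and $\varepsilon>0$. Regard $qK$ as an element of $\mathcal V_R$. Then $K-\chi_r\Gamma_R(qK)\in\mathcal N_r$. By (a) we can add to $\Gamma_R(qK)$ an element of $\mathcal N_R$ and obtain $K_1\in\mathcal D_R$ with $[\Delta,K_1]=qK$ and $\|\chi_rK_1-K\|<\varepsilon$. Then
\[
\|\chi_r\mathcal L_RK_1\|=\|q(K-\chi_rK_1)\|\leq\|q\|_\infty\varepsilon .
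\]
Lemma \ref{LemDense}, applied to $(I-\chi_r)\mathcal L_RK_1$, gives $K_2\in\mathcal D_R$ with $\chi_rK_2=0$ and $\|\mathcal L_R(K_1-K_2)\|\leq(\|q\|_\infty+1)\varepsilon$. By Theorem \ref{ThBall} and the open mapping theorem, there is $K_3\in\mathcal D_R$ with $\mathcal L_RK_3=\mathcal L_R(K_1-K_2)$ and $\|K_3\|\leq C\varepsilon$, where $C$ depends only on $q$ and $R$. The operator $K_1-K_2-K_3$ lies in $\ker\mathcal L_R$, and its restriction differs from $K$ by at most $(1+C)\varepsilon$.
\end{proof}

\begin{theorem}\label{ThGlobal}
Let $q\in L^\infty_{\rm loc}(\R^n)$ be complex-valued. There is a topological automorphism $T$ of $L^2_{\rm loc}(\R^n)$ which maps $H^2_{\rm loc}(\R^n)$ onto itself and satisfies
\[
(\Delta-q)Tu=T\Delta u,\qquad u\in H^2_{\rm loc}(\R^n).
\]
For every $r>0$ we have $\chi_rT=T_r\chi_r$, where $T_r$ is a transmutation for $q$ on $B_r$ and $T_r^{\pm1}-I\in\mathcal V_r$. If $q\in C^\infty(\R^n)$, then $T$ is also a topological automorphism of $C^\infty(\R^n)$.
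\end{theorem}

\begin{proof}
We construct $K_j\in\mathcal V_j$, $j=1,2,\dots$, such that
\[
[\Delta,K_j]=q(I+K_j),\qquad\|\chi_jK_{j+1}-K_j\|\leq2^{-j}.
\]
Theorem \ref{ThBall} provides $K_1$. Given $K_j$, let $K'$ be provided by the same theorem in $B_{j+1}$. Then $K_j-\chi_jK'\in\ker\mathcal L_j$. By Lemma \ref{LemRunge}(b) we obtain $K_{j+1}$ by adding to $K'$ a suitable element of $\ker\mathcal L_{j+1}$.

For each $r$ the operators $I+\chi_rK_j$, $j\geq r$, converge in norm to some $T_r\in I+\mathcal V_r$ with $[\Delta,T_r]=qT_r$. By Lemma \ref{LemBasic}(c), $T_r$ is a transmutation and $T_r^{-1}-I\in\mathcal V_r$. The operators $T_r$ are restrictions of one another, and so are their inverses. They define $T$ and $T^{-1}$ on $L^2_{\rm loc}(\R^n)$. A function lies in $H^2_{\rm loc}(\R^n)$ exactly when it lies in every $D(B_r)$, which gives the intertwining relation.

Let $q$ be smooth. For smooth $u$ and all $k$ we have $L^kTu=T\Delta^ku\in L^2_{\rm loc}$ and $\Delta^kT^{-1}u=T^{-1}L^ku\in L^2_{\rm loc}$. By elliptic regularity $T^{\pm1}$ preserve $C^\infty(\R^n)$. They are continuous there by the closed graph theorem.
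\end{proof}

\section{$L$-bases and complete families of solutions}

In this section $q\in L^\infty_{\rm loc}(\R^n)$ and $T$ is the operator of Theorem \ref{ThGlobal}. A bounded potential given only in a domain can be extended by zero. For a multi-index $\alpha$ and $\zeta\in\C^n$ put
\[
\varphi_\alpha=T[x^\alpha],\qquad e(x,\zeta)=T[e^{i\zeta\cdot x}].
\]
These are the analogues of the $L$-basis and of the solution $e_0(i\omega,x)$ in \cite{CKT}.

\begin{theorem}
{\rm(a)} The system $\{\varphi_\alpha\}$ is complete in every $L^2(B_r)$, and
\[
L\varphi_\alpha=\sum_{j:\,\alpha_j\geq2}\alpha_j(\alpha_j-1)\varphi_{\alpha-2\mathbf e_j},\qquad
\lim_{r\to0}\,\sup_\alpha\frac{\|\varphi_\alpha-x^\alpha\|_{L^2(B_r)}}{\|x^\alpha\|_{L^2(B_r)}}=0,
\]
where $\mathbf e_j$ are the coordinate vectors.

{\rm(b)} The function $e(\cdot,\zeta)=\sum_\alpha(i\zeta)^\alpha\varphi_\alpha/\alpha!$ is entire in $\zeta\in\C^n$ with values in $L^2_{\rm loc}$, and $-\Delta e+qe=(\zeta\cdot\zeta)e$. For every $r$, the transform $f\mapsto\int f(x)e(x,\zeta)\,dx$ is a bijection of $L^2(B_r)$ onto the space of entire functions which are $O(e^{r|\im\zeta|})$ and square integrable on $\R^n$.
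\end{theorem}

\begin{proof}
The limit in (a) follows from $\|T_r-I\|=\|\chi_r(T_1-I)\|\to0$, which holds by compactness. The transform in (b) is the Fourier--Laplace transform of $T_r'f$, where the transpose $T_r'$ is an automorphism of $L^2(B_r)$. So its range is given by the Paley--Wiener theorem. The remaining assertions are obtained by applying $T$ to the corresponding facts for $q=0$.
\end{proof}

Let $p_0,p_1,\dots$ be homogeneous harmonic polynomials, of nondecreasing degrees $l_j$, which form an orthonormal basis of $L^2(S^{n-1})$. Put
\[
u_j=T[p_j].
\]
By interior elliptic estimates, $L^2_{\rm loc}$ solutions of $Lu=0$ are continuous, and for them convergence in $L^2_{\rm loc}$ implies uniform convergence on compact sets.

The next two statements are counterparts, for any complex potential and any dimension, of the expansion and Runge theorems of pseudoanalytic function theory. The difficulty of obtaining such theorems for complex potentials within that theory is discussed in \cite{CKT} and \cite{CK}.

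\begin{theorem}\label{ThExp}
Let $0<r\leq\infty$. The solutions of $Lu=0$ in $B_r$ are exactly the sums
\[
u=\sum_jc_ju_j,\qquad\limsup_{j\to\infty}|c_j|^{1/l_j}\leq1/r .
\]
The coefficients are unique, and the series converges absolutely and uniformly on compact subsets of $B_r$. For $r<\infty$ the functions $u_j/\|p_j\|_{L^2(B_r)}$ form a Riesz basis of the space of solutions belonging to $L^2(B_r)$.
\end{theorem}

\begin{proof}
For $q=0$ this is the classical expansion in solid harmonics, and the basis is orthonormal. By triangularity $T$ is a topological automorphism of $L^2_{\rm loc}(B_r)$, and for finite $r$ also of $L^2(B_r)$. It maps the harmonic functions onto the solutions of $Lu=0$. This proves everything except absolute convergence. For $\rho<\rho'<r$ we have
\[
\sup_{B_\rho}|u_j|\leq C\|u_j\|_{L^2(B_{\rho'})}\leq C'(\rho')^{l_j}
\]
with constants independent of $j$. It remains to note that the number of $j$ with $l_j=l$ grows polynomially in $l$.
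\end{proof}

Completeness in other domains now follows from the duality argument of Lax and Malgrange \cite{Lax}, \cite{Malgrange}. Its use for complete systems is studied in \cite{KVB2}.

\begin{theorem}\label{ThCompl}
Let $\Omega\subset\R^n$ be a bounded open set with connected complement, for instance a bounded simply connected plane domain. Every solution of $Lu=0$ in $\Omega$ is a limit of linear combinations of the $u_j$, uniformly on compact subsets of $\Omega$.
\end{theorem}

\begin{proof}
By filling holes, we can place any compact subset of $\Omega$ in the interior of a compact set $E\subset\Omega$ with connected complement. It suffices to approximate $u$ in $L^2(E)$. So let $f\in L^2(E)$ satisfy $\int fu_j\,dx=0$ for all $j$. We must show that $\int fu\,dx=0$.

Take $B_r\supset\overline\Omega$. By Theorem \ref{ThExp}, the functional $\varphi\mapsto\int f\varphi\,dx$ vanishes on the kernel of $L:D(B_r)\to L^2(B_r)$. The map $L=T_r\Delta T_r^{-1}$ is surjective because $\Delta$ is. Hence there is $w\in L^2(B_r)$ with
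\[
\int w\,L\varphi\,dx=\int f\varphi\,dx,\qquad\varphi\in D(B_r).
\]
Extended by zero, $w$ satisfies $Lw=f$ in $\R^n$. By the unique continuation property of elliptic Schr\"{o}dinger equations with locally bounded potentials, $w=0$ in the connected set $\R^n\setminus E$. Now take $\varphi=\theta u$, where $\theta\in C_0^\infty(\Omega)$ equals $1$ near $E$. Then $L\varphi=0$ on $E$, so $\int fu\,dx=0$.
\end{proof}

\section{Transmutations and the symmetry of the domain}

Theorem \ref{ThCompl} uses a transmutation on a ball containing $\Omega$. We now ask for one on $\Omega$ itself. In this section transmutations are not assumed to be triangular or to be compact perturbations of the identity.

\begin{theorem}\label{ThSym}
Let $\Omega\subset\R^n$ be a bounded convex domain and $\nu$ a unit vector.

{\rm(a)} If $\Omega$ is symmetric about a hyperplane orthogonal to $\nu$, then every potential $Q(x\cdot\nu)$ with $Q\in C^\infty(\R)$ admits a transmutation on $\Omega$.

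{\rm(b)} Otherwise, the real-valued $Q$ for which $Q(x\cdot\nu)$ admits a transmutation on $\Omega$ form a set of the first category in $C^\infty(\R;\R)$.
\end{theorem}

Part (a) is the construction of \cite{CKT}. Let the hyperplane be $x_n=0$ and apply (\ref{T1}) in the variable $x_n$. This operator and its inverse have smooth kernels, and they intertwine $\Delta$ and $\Delta-Q(x_n)$ on $C^\infty(\R^n)$. They act boundedly in $L^2(\Omega)$, because the sections of $\Omega$ parallel to $\nu$ are symmetric intervals. Finally, dilation and mollification show that $C^\infty(\R^n)$ is dense in $D(\Omega)$. This proves (a).

The idea behind (b) is that a transmutation must respect the times at which a wave enters and leaves $\Omega$. Without symmetry, a weak mirror can reflect a wave onto a ray which enters earlier and leaves later.

\medskip
\begin{proof}[Proof of (b)]
\emph{Step 1. Geometry.} Choose coordinates so that $\nu=\mathbf e_n$ and the hyperplane $x_n=0$ bisects the volume of $\Omega$. Let $\sigma$ be the reflection in this hyperplane. The two halves of $\Omega$ are convex, have equal volumes and are not mirror images. So the reflection of neither half is contained in the closure of the other. Hence there are points $a_\pm\notin\overline\Omega$ in the half-spaces $\pm x_n>0$ with $\sigma a_\pm\in\Omega$.

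The segments $[a_-,a_+]$ and $[\sigma a_-,\sigma a_+]\subset\Omega$ cross the hyperplane at the same point, which we take as the origin. Then $a_\pm=t_\pm\omega$ with $|\omega|=1$, $\omega_n>0$ and $t_-<0<t_+$. Fix $0<\tau<\min(|t_-|,t_+)$ with $\pm\tau\omega\in\Omega$. By continuity there are $\delta_0>0$ and a closed ball $Z\subset\R^{2n}$ centred at $(0,\omega)$ with the following property. For $(y,\xi)\in Z$ we have $|\xi|\leq2$, and the balls $A(t)=\{x:|x-y-t\xi|\leq\delta_0\}$ satisfy
\begin{gather}
A(t_\pm)\cap\overline\Omega=\emptyset,\qquad\sigma A(t)\subset\Omega\ \text{ for }t_-\leq t\leq t_+,\label{G1}\\
A(t)\subset\Omega\ \text{ for }|t|\leq\tau,\qquad A(t)\subset\{\pm x_n>\delta_0\}\ \text{ for }\pm t\geq\tau.\label{G2}
\end{gather}

\emph{Step 2. The potentials.} Let $X_N$ be the set of real $Q\in C^\infty(\R)$ which admit a transmutation with $\|T^{\pm1}\|\leq N$. We show that each $X_N$ is nowhere dense. Suppose that the closure of $X_N$ contains a neighborhood of some $p$. Fix $\beta\in C_0^\infty(-\frac14,\frac14)$ with $\beta\geq0$ and $\int\beta=1$. If the integer $k\geq1$ is large enough, then $p+h^k\beta'(\cdot/h)$ lies in that neighborhood for all small $h>0$. So for each small $h$ there is a real potential $q$ with
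\begin{equation}
\|q-p(x_n)-h^k\beta'(x_n/h)\|_{L^\infty(\Omega)}\leq h^{k+2} \label{qh}
\end{equation}
which has a transmutation $T$ with $\|T^{\pm1}\|\leq N$. We derive a contradiction as $h\to0$.

Put $\Lambda=12N^2$. For $\delta>0$ let $W_1$ be the set of $(y,\xi)$ with $|\xi|\leq\Lambda$ for which at least one of the points $y$, $y+t_-\xi$, $y+t_+\xi$ is at distance at most $2\delta$ from $\partial\Omega$. Its Lebesgue measure tends to zero with $\delta$. We fix $\delta\leq\delta_0$ so that $N^2|W_1|\leq|Z|/4$. The constants below may depend on all the choices made so far, but not on $h$. Unless stated otherwise, remainders are measured in $L^2$, uniformly in $t\in[t_-,t_+]$.

\emph{Step 3. Wave packets.} Let $P_q=\partial_t-\frac{ih}2(\Delta-q)$, so that $P_qT=TP_0$. Suppose that $u$ is a $C^1$ function of $t$ with values in $D(\Omega)$, and that $\psi$ is smooth and supported in $x$ in a compact subset of $\Omega$. Then, since $q$ is real,
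\begin{equation}
\frac d{dt}\langle u,\psi\rangle=\langle P_qu,\psi\rangle+\langle u,P_q\psi\rangle . \label{Green}
\end{equation}
The same holds for $P_0$. Fix a real radial $\phi\in C_0^\infty(B_\delta)$ with $\|\phi\|=1$. For $z=(y,\xi)$ put
\[
g_z(t)=\phi(x-y-t\xi)\,e^{i\Theta/h},\qquad\Theta=x\cdot\xi-t|\xi|^2/2,\qquad g_z=g_z(0).
\]
For any amplitude $a$,
\begin{equation}
P_q(ae^{i\Theta/h})=e^{i\Theta/h}\Bigl((\partial_t+\xi\cdot\nabla)a-\frac{ih}2(\Delta-q)a\Bigr). \label{WKB}
\end{equation}
In particular $P_qg_z(t)=O(h)$ in $\Omega$.

We also need more accurate packets for the potential $p$. Let $a_0=\phi(x-y-t\xi)$, and for $j\geq1$ solve
\[
(\partial_t+\xi\cdot\nabla)a_j=\tfrac i2(\Delta-p)a_{j-1},\qquad a_j|_{t=0}=0 .
\]
Put $g_z^p(t)=e^{i\Theta/h}\sum_{j=0}^{k+n+2}h^ja_j$. This function is supported in $\{|x-y-t\xi|\leq\delta\}$, equals $g_z$ at $t=0$, and differs from $g_z(t)$ by $O(h)$ pointwise. By (\ref{WKB}), $P_pg_z^p=O(h^{k+n+3})$. These estimates are uniform for bounded $z$. Define $g_z^0(t)$ in the same way for the zero potential. It is just $g_z(t)$ with $\phi$ replaced by $\sum_{j\le k+n+2}(ith\Delta/2)^j\phi/j!$.

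Let $d\mu(w)=(2\pi h)^{-n}dw$ on $\R^{2n}$. Plancherel's theorem gives
\begin{equation}
\int\langle f_1,g_w(t)\rangle\langle g_w(t),f_2\rangle\,d\mu(w)=\|\phi\|^2\langle f_1,f_2\rangle , \label{Planch}
\end{equation}
and this remains true with any $L^2$ function in place of $\phi$. Let $W$ be a fixed bounded set and $\|c\|_{L^2(W,\mu)}\leq1$. By (\ref{Planch}) and duality, and since $\int_W|c|\,d\mu=O(h^{-n/2})$, for small $h$ the function
\begin{equation}
v(t)=\int_Wc(w)g_w^0(t)\,d\mu(w)\quad\text{satisfies}\quad\|v(t)\|\leq2,\quad P_0v=O(h^{k+3}). \label{v}
\end{equation}

\emph{Step 4. The mirror.} Let $u$ be as in (\ref{Green}). We claim that
\begin{equation}
\begin{gathered}
\text{if }\ \|u(t)\|\leq2N,\quad P_qu=O(h^{k+3}),\quad u(t_\pm)=0,\\
\text{then }\ \langle u(0),g_z\rangle=O(h^{1/2})\ \text{ uniformly in }z\in Z .
\end{gathered}\label{mirror}
\end{equation}
Let $z=(y,\xi)\in Z$ and $z'=(\sigma y,\sigma\xi)$. By (\ref{G1}) we may integrate (\ref{Green}) over $[t_-,t_+]$ with $\psi=g_{z'}^p$. The function $\beta'(x_n/h)$ is supported in the slab $|x_n|\leq h$, so (\ref{qh}) gives
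\[
P_q\psi=\tfrac i2h^{k+1}\bigl(\beta'(x_n/h)g_{z'}(t)+O(h^{3/2})\bigr).
\]
By (\ref{G2}) the leading term vanishes for $|t|\geq\tau$ when $h<\delta_0$. Therefore
\begin{equation}
\int_{-\tau}^{\tau}\langle u(t),\beta'(x_n/h)g_{z'}(t)\rangle\,dt=O(h^{3/2}). \label{orth}
\end{equation}
Now put
\[
m(s)=2i\int_{-\infty}^se^{-2i\xi_nr}\beta(r)\,dr,\qquad\eta(t)=m(x_n/h)\,g_z(t).
\]
Then $\xi_nm'-\frac i2m''=e^{-2i\xi_ns}\beta'(s)$. Also $|m(+\infty)|\geq2\cos1$, since $|2\xi_nr|\leq1$ on the support of $\beta$. In the slab $|x_n|\leq h$ we have pointwise
\[
g_{z'}(t)(x)=g_z(t)(\sigma x)=e^{-2i\xi_nx_n/h}g_z(t)(x)+O(h).
\]
By (\ref{WKB}),
\begin{align*}
P_q\eta&=h^{-1}\bigl(\xi_nm'-\tfrac i2m''\bigr)g_z(t)-im'\,(\partial_{x_n}a_0)e^{i\Theta/h}+m\,P_qg_z(t)\\
&=h^{-1}\beta'(x_n/h)g_{z'}(t)+O(h^{1/2}),
\end{align*}
where $m$ and its derivatives are evaluated at $x_n/h$. By (\ref{G2}), $\eta$ is supported in $\Omega$ for $|t|\leq\tau$, $\eta(-\tau)=0$ and $\eta(\tau)=m(+\infty)g_z(\tau)$. Integrating (\ref{Green}) with $\psi=\eta$ over $[-\tau,\tau]$ and using (\ref{orth}), we obtain $\langle u(\tau),g_z(\tau)\rangle=O(h^{1/2})$. One more application of (\ref{Green}), with $\psi=g_z(t)$ on $[0,\tau]$, proves (\ref{mirror}).

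\emph{Step 5. The contradiction.} Put
\[
\mathsf a(z,w)=\langle Tg_w,g_z\rangle,\qquad\mathsf b(z,w)=\langle T^{-1}g_z,g_w\rangle .
\]
By (\ref{Planch}), each of these functions has norm at most $N$ in $L^2(\mu)$ with respect to either variable, and
\begin{equation}
\int\mathsf a(z,w)\mathsf b(z,w)\,d\mu(w)=\langle T^{-1}g_z,T^*g_z\rangle=1,\qquad z\in Z. \label{one}
\end{equation}
We write $w=(y,\xi)$ and split the domain of integration.

Let $W_0=\{|\xi|>\Lambda\}$. Extend $f=T^*g_z$ by zero. Testing the intertwining relation on $C_0^\infty(\R^n)$ shows that $\Delta f=T^*Lg_z$ in $\R^n$. For small $h$ we thus have $\|h^2\Delta f\|\leq5N$ and $\|h\nabla f\|^2\leq\|f\|\,\|h^2\Delta f\|\leq5N^2$. Integration by parts in $\xi\,\mathsf a(z,w)=\langle\xi g_w,f\rangle$ and (\ref{Planch}) give
\[
\bigl\|\,|\xi|\,\mathsf a(z,\cdot)\bigr\|_{L^2(\mu)}\leq\|h\nabla f\|+h\|\nabla\phi\|\,\|f\|\leq3N .
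\]
So $W_0$ contributes at most $3N^2/\Lambda=\frac14$ in absolute value to (\ref{one}).

The contribution of $W_1$ is small on average over $z$:
\[
\frac1{|Z|}\int_Z\int_{W_1}|\mathsf{ab}|\,d\mu(w)\,dz=\frac1{|Z|}\int_{W_1}\int_Z|\mathsf{ab}|\,d\mu(z)\,dw\leq\frac{N^2|W_1|}{|Z|}\leq\frac14 .
\]

Outside $W_0\cup W_1$ the integrand vanishes unless $y\in\Omega$. Divide the remaining bounded set into disjoint measurable parts $W_+$, $W_-$, $W_2$, so that $y+t_\pm\xi\in\Omega$ on $W_\pm$ and both points $y+t_\pm\xi$ lie outside $\Omega$ on $W_2$.

Take $W=W_\pm$ in (\ref{v}). The set $\{x\in\Omega:\dist(x,\partial\Omega)>2\delta\}$ is convex, so $v(t)$ is supported in a compact subset of $\Omega$ for $t$ between $0$ and $t_\pm$. The function $u(t)=T^{-1}g_z(t)$ satisfies $P_0u=T^{-1}P_qg_z(t)=O(h)$, and $u(t_\pm)=0$ by (\ref{G1}). Formula (\ref{Green}) for $P_0$ gives $\langle u(0),v(0)\rangle=O(h)$. Since $c$ is arbitrary, $\|\mathsf b(z,\cdot)\|_{L^2(W_\pm,\mu)}=O(h)$.

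Take $W=W_2$ in (\ref{v}). Then $v(t_\pm)=0$ in $\Omega$, so (\ref{mirror}) applies to $u=Tv$. Since $c$ is arbitrary, $\|\mathsf a(z,\cdot)\|_{L^2(W_2,\mu)}=O(h^{1/2})$.

Averaging (\ref{one}) over $Z$ we arrive at $1\leq\frac12+O(h^{1/2})$, which is false for small $h$.
\end{proof}

\begin{corollary}
A bounded convex domain $\Omega\subset\R^n$ is a ball if and only if every real-valued $q\in C^\infty(\R^n)$ admits a transmutation on $\Omega$.
\end{corollary}

\begin{proof}
For a ball apply Theorem \ref{ThBall}. Conversely, by Theorem \ref{ThSym}(b) and Baire's theorem, $\Omega$ has a hyperplane of symmetry orthogonal to every direction. All these hyperplanes pass through the centroid, and the reflections in them generate the orthogonal group. Hence $\Omega$ is a ball.
\end{proof}

\section{Conclusions}

The Volterra transmutation of Sturm--Liouville theory has an analogue in every dimension and for every locally bounded complex potential, with concentric balls in place of the intervals $[-x,x]$. It turns monomials into an $L$-basis and harmonic polynomials into a complete family of solutions, so the method of \cite{CKT} is not tied to separation of variables. The symmetry assumed there cannot be dropped if the transmutation is to act on a given convex domain, but it is not needed for completeness. Our results concern the spaces $L^2$, $H^2_{\rm loc}$ and $C^\infty$. We have not studied pointwise bounds for the kernel, the growth of $\|T\|$ with $\|q\|_\infty$, or transmutations on nonconvex domains.

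\end{document}
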